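\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kA}{\mathfrak{A}}
\newcommand{\kP}{\mathfrak{P}}
\newcommand{\kQ}{\mathfrak{Q}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Gal}{\operatorname{Gal}}

\title[The least unramified non-split prime]{A polylogarithmic bound for the least unramified non-split prime, sharp in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

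\begin{document}

\begin{abstract}
Let $K/F$ be an extension of number fields of degree $n\geq2$. We show that some degree one prime of $F$, neither ramified nor completely split in $K$, has norm at most
\[
(1+\epsilon)\log D_K+O_\epsilon\big((\tfrac1n\log D_K)^{7.993}\big),
\]
uniformly in $F$ and $n$. The first term may be deleted if $K/F$ is Galois or if ramified primes are allowed. The analytic input is the recent quasi-Riemann hypothesis for Dedekind zeta functions. We then construct extensions showing that the first term is optimal, including its coefficient. This determines the worst case asymptotically for almost all of the range $n\geq(\log D_K)^{7/8}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Let $K/F$ be an extension of number fields of degree $n\geq2$, and let $D_K$ be the absolute discriminant of $K$. Write $\mathscr P(F)$ for the set of prime ideals of $F$ of prime norm, and put
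\begin{align*}
\sP_*(K/F)&=\min\{\N\kp:\kp\in\mathscr P(F)\text{ is not completely split in }K\},\\
\sP(K/F)&=\min\{\N\kp:\kp\in\mathscr P(F)\text{ is unramified and not completely split in }K\}.
\end{align*}
For quadratic extensions of $\Q$, bounding these quantities is the problem of the least quadratic nonresidue, studied by Ankeny \cite{An} under the Generalized Riemann Hypothesis (GRH) and by Burgess \cite{Bu} without it. For Galois $K/F$, V.~K. Murty \cite{Mu} deduced from GRH that
\begin{equation}\label{eq:Murty}
\sP(K/F)\ll\Big(\frac1n\log D_K\Big)^2.
\end{equation}

The classical unconditional bounds are exponential in $\frac1n\log D_K$. Improving on X.~Li \cite{Li} and Murty--Patankar \cite{MP}, Zaman \cite{Za} proved
\begin{equation}\label{eq:Zaman}
\sP_*(K/F)\leq C_F\,D_K^{\frac{1+\epsilon}{4A(n-1)}}.
\end{equation}
Here $A=A(n)\geq1-2n^{-2/3}$ is bounded, and $C_F$ grows faster than any power of $D_F$. He obtained the same bound for $\sP(K/F)$ when $K/F$ is Galois. For other extensions his bound for $\sP(K/F)$ has $C_F+n^{c}$ in place of $C_F$, with $c\geq3$. See \cite{CLZ} for the state of the subject at the start of 2026.

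In September 2026, OpenAI \cite{OAI} announced a zero-free half-plane for Dirichlet $L$-functions. Cureton and Thorner \cite{CT} obtained the half-plane $\Re s>31/32$ for all Dedekind zeta functions. Liu, building also on \cite{XS}, enlarged it as follows.

\begin{thmA}[{\cite[Main theorem]{Liu}}]
For every number field $E$, the function $\zeta_E(s)$ has no zero with $\Re s>0.874886647\ldots$.
\end{thmA}

These results are at present preprints. We use them only through the following convention. \emph{Throughout, $\Theta\in[\frac12,\frac{31}{32}]$ is a number such that no Dedekind zeta function vanishes in $\Re s>\Theta$, and $\kappa=1/(1-\Theta)$.} Theorem~A permits $\Theta<7/8$ and $\kappa<7.993$. Any later refinement may be substituted, and GRH would permit $\kappa=2$.

That a zero-free half-plane gives a polylogarithmic least nonresidue is due to Rodosskii; see \cite[Chapter 9]{Mo}. Frei, Sofos and Widmer \cite{FSW} have derived from such a half-plane an effective Chebotarev density theorem, with applications to least primes. A bound by some power of the logarithm of the discriminant of the normal closure should therefore not be regarded as new. Our concern is the true dependence on $D_K$ and $n$, for extensions which need not be Galois.

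\subsection{Results}
Put
\[
R=\frac{\log D_K}{n},\qquad W=\sum_{\kp\text{ ramified in }K}\log\N\kp,
\]
the sum being over prime ideals of $F$.

\begin{thm}\label{thm:upper}
For every extension $K/F$ of number fields of degree $n\geq2$, we have $\sP_*(K/F)\ll R^\kappa$ and
\begin{equation}\label{eq:upper}
\sP(K/F)\leq W+O\big(R^\kappa+RW^\Theta\log^2(2+WR^{-\kappa})\big).
\end{equation}
In particular, $\sP(K/F)\ll R^\kappa$ if $K/F$ is Galois, and in all cases
\begin{equation}\label{eq:clean}
\sP(K/F)\leq(1+\epsilon)\log D_K+O_\epsilon\Big(\Big(\frac{\log D_K}{n}\Big)^{\kappa}\Big)\qquad(\epsilon>0).
\end{equation}
\end{thm}

The proof is Murty's comparison of the primes of $F$ with those of $K$, run with a half-plane in place of GRH and with the ramified primes counted exactly.

The term $\log D_K$ in \eqref{eq:clean} may look wasteful, since it does not decrease with $n$. Our second theorem shows that it cannot be lowered. Define $t_0=1$ and $t_{i+1}=2^{t_i}$, and let $\log^*x$ be the least $i$ with $t_i\geq x$.

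\begin{thm}\label{thm:lower}
Fix a number field $F$. Let $k\geq2$ be an integer, let $m>1$ be a power of $2^k$, put $j=\log^*m$, and let $y\geq2$. There is an extension $K/F$ of degree $2m$ in which every $\kp\in\mathscr P(F)$ with $\N\kp\leq y$ ramifies, and for which
\[
\log D_K\leq y+O_F\big(2^{j-k}y+y^\Theta\log^2(my)+(j+k)m\big).
\]
\end{thm}

Together, the two theorems solve the extremal problem in large degree. Let
\[
\sS_F(L,n)=\max\{\sP(K/F):[K:F]\geq n,\ \log D_K\leq L\}.
\]
By Minkowski's bound, only $n\ll L$ can occur.

\begin{cor}\label{cor:sharp}
Let $L\to\infty$ and $2\leq n\leq L/3^{\log^*L}$.
\begin{enumerate}
\item[(i)] For every fixed number field $F$,
\[
\sS_F(L,n)\sim L\qquad\text{provided }n/L^\Theta\to\infty .
\]
This applies in particular when $n\geq L^{7/8}$.
\item[(ii)] If $L^{\Theta+\epsilon}\leq n\leq L^{1-\epsilon}$, then $\sS_F(L,n)=L+O_{F,\epsilon}(L^{1-\epsilon}\log^2L)$.
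\item[(iii)] Throughout the range,
\[
L+\frac{(L/n)^2}{(\log L)^4}\ll\sup_F\sS_F(L,n)\ll L+(L/n)^\kappa .
\]
\end{enumerate}
\end{cor}

\begin{rems}
~
\begin{itemize}
\item Since $R^\kappa\ll_cD_K^{c/n}$ for every $c>0$, Theorem~\ref{thm:upper} gives \eqref{eq:Zaman} with $A$ arbitrarily large and with a constant independent of $F$. It also gives $\sP(K/F)\ll_c nD_K^{c/n}$ for all extensions.
\item The exponent $1$ on $n$ in this last bound is optimal. Indeed, Theorem~\ref{thm:lower} with $k=2$ and $y=m$ gives extensions with $\sP(K/F)>n/2$ and $R\ll_F2^{\log^*n}$. So, without the Galois hypothesis, both \eqref{eq:Murty} and the analogue of \eqref{eq:Zaman} for $\sP(K/F)$ are false.
\item One would like \eqref{eq:clean} with $\kappa=2$ unconditionally. By (iii), this would be optimal up to logarithms throughout the range of the corollary. We do not achieve it, and for $n$ well below $(\log D_K)^\Theta$ the correct exponent is only confined to $[2,7.993]$. The example which rules out exponents below $2$ is Fiori's \cite{Fi}.
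\end{itemize}
\end{rems}

Section~\ref{sec:count} contains the estimates for prime ideals. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and Corollary~\ref{cor:sharp} in Section~\ref{sec:cor}.

\subsection*{Notation}
Implied constants are effective, and depend only on the parameters shown as subscripts. The symbol $\N$ denotes the absolute norm. For a number field $E$, we write $\sL_E=\log(3D_E)$ and $\rd(E)=D_E^{1/[E:\Q]}$. Minkowski's bound gives $[E:\Q]\ll\sL_E$. We use freely that $\rd(E)\leq\rd(EE')\leq\rd(E)\rd(E')$.

\section{Counting prime ideals}\label{sec:count}

For $0<h\leq1$, let $w_h$ be the continuous function equal to $1$ on $[0,1-h]$, linear on $[1-h,1]$, and zero on $[1,\infty)$. With $\Lambda_E$ the von Mangoldt function of $E$, set
\[
\psi_E(x,h)=\sum_{\ka}\Lambda_E(\ka)\,w_h\Big(\frac{\N\ka}x\Big),\qquad
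\vartheta_E(x,h)=\sum_{\kp\in\mathscr P(E)}(\log\N\kp)\,w_h\Big(\frac{\N\kp}x\Big).
\]

\begin{lem}\label{lem:PIT}
For every number field $E$, all $x\geq1$ and all $0<h\leq1$, both $\psi_E(x,h)$ and $\vartheta_E(x,h)$ equal
\[
(1-\tfrac h2)x+O\big(x^\Theta\sL_E\log^2(2/h)\big).
\]
Their difference is $O([E:\Q]\sqrt x)$.
\end{lem}

\begin{proof}
The ideals of norm $p^a$ have total weight $\sum\Lambda_E(\ka)\leq[E:\Q]\log p$. Summing over $p^a\leq x$ with $a\geq2$ gives the last assertion. It remains to treat $\psi_E$.

The Mellin transform of $w_h$ is
\[
\widetilde w(s)=\frac{1-(1-h)^{s+1}}{hs(s+1)}.
\]
Thus $\widetilde w(1)=1-h/2$, and $\widetilde w(s)\ll\min\{|s|^{-1},h^{-1}|s|^{-2}\}$ for $\Re s>0$.

Let $\rho$ run over the nontrivial zeros of $\zeta_E$. By \cite[Proposition 5.7]{IK}, there are $O(\sL_E\log(|t|+3))$ of them with ordinate within $1$ of $t$. Moreover, for $s=\sigma+it$ with $\frac1{64}\leq\sigma\leq2$,
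\begin{equation}\label{eq:local}
\frac{\zeta_E'}{\zeta_E}(s)=-\frac1{s-1}+\sum_{|s-\rho|<1}\frac1{s-\rho}+O\big(\sL_E\log(|t|+3)\big).
\end{equation}
The functional equation gives $\frac1{32}\leq1-\Theta\leq\Re\rho\leq\Theta$. Hence \eqref{eq:local} is $O(\sL_E\log(|t|+3))$ on the line $\sigma=\frac1{64}$.

Move the contour in
\[
\psi_E(x,h)=-\frac1{2\pi i}\int_{(2)}\frac{\zeta_E'}{\zeta_E}(s)\,\widetilde w(s)x^s\,ds
\]
to that line. By \eqref{eq:local} and the decay of $\widetilde w$, the horizontal segments tend to zero along a suitable sequence of heights. The pole at $s=1$ contributes $(1-h/2)x$. The zeros and the new integral together contribute
\[
\ll x^\Theta\sL_E\sum_{a\geq1}\log(a+2)\min\Big\{\frac1a,\frac1{ha^2}\Big\}\ll x^\Theta\sL_E\log^2(2/h).\qedhere
\]
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:lower}.

\begin{lem}\label{lem:class}
Let $\kA$ be a nonzero integral ideal of a number field $E$. There is a prime ideal $\kQ\nmid\kA$ such that $\kA\kQ$ is a square in the class group and
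\[
\log\N\kQ\ll\sL_E+\log\log(3\N\kA).
\]
\end{lem}

\begin{proof}
Let $H$ be the class group modulo squares. Every ideal class contains an integral ideal of norm at most $\sqrt{D_E}$. Hence $|H|\leq D_E\zeta_E(2)\leq D_E\zeta(2)^{[E:\Q]}$, and $\log|H|\ll\sL_E$.

A nontrivial character $\chi$ of $H$ corresponds to an unramified quadratic extension $E_\chi/E$, with $D_{E_\chi}=D_E^2$ and $\zeta_{E_\chi}(s)=\zeta_E(s)L(s,\chi)$. By Lemma~\ref{lem:PIT},
\[
\sum_\ka\chi(\ka)\Lambda_E(\ka)w_1(\N\ka/x)=\psi_{E_\chi}(x,1)-\psi_E(x,1)\ll x^\Theta\sL_E.
\]
By orthogonality, the ideals having the same image in $H$ as $\kA$ contribute
\[
\frac{x}{2|H|}+O(x^\Theta\sL_E)
\]
to $\psi_E(x,1)$. The contribution of ideals which are not prime fits in the error term, and that of the primes dividing $\kA$ is at most $\log\N\kA$. What remains is positive for $x=C(|H|\sL_E)^\kappa+C|H|\log\N\kA$, if $C$ is a large absolute constant.
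\end{proof}

\begin{lem}\label{lem:ram}
For $K/F$ of degree $n\geq2$, we have $1\ll\sL_F+\sL_K/n\ll R$ and $W\leq\log D_K$. If $K/F$ is Galois, then $W\leq2R$.
\end{lem}

\begin{proof}
Minkowski's bound gives $\log D_K\gg[K:\Q]\geq n$, so $R\gg1$. The other claims come from the identity $\log D_K=n\log D_F+\log\N\mathfrak d_{K/F}$ for the relative discriminant. Every ramified prime divides $\mathfrak d_{K/F}$. In the Galois case, a prime with ramification index $e\geq2$ divides it to a power at least $n(1-1/e)\geq n/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Theorem~\ref{thm:upper} follows from a lower bound for the number of non-split primes.

\begin{thm}\label{thm:count}
Let $K/F$ have degree $n\geq2$. For $x\geq1$ and $0<h\leq1$,
\[
\sum_{\substack{\kp\in\mathscr P(F),\ \N\kp<x\\ \kp\text{ not completely split in }K}}\log\N\kp\geq\Big(1-\frac1n\Big)\Big(1-\frac h2\Big)x-O\big(Rx^\Theta\log^2(2/h)\big).
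\]
\end{thm}

\subsection{Deduction of Theorem~\ref{thm:upper}}
For $x=\sP_*(K/F)$ the sum is empty. Taking $h=1$ gives $x\ll Rx^\Theta$, that is, $x\ll R^\kappa$.

Now let $x=\sP(K/F)$. Every prime in the sum is then ramified, so
\begin{equation}\label{eq:key}
\Big(1-\frac1n\Big)\Big(1-\frac h2\Big)x\leq W+O\big(Rx^\Theta\log^2(2/h)\big).
\end{equation}
With $h=1$, this reads $x/4\leq W+CRx^\Theta$ for an absolute constant $C\geq1$. If $x\leq(8CR)^\kappa$, then \eqref{eq:upper} holds.

Otherwise $R^\kappa<x\leq8W$. Apply \eqref{eq:key} again with $h=Rx^{\Theta-1}=(R^\kappa/x)^{1/\kappa}<1$. Its left side is at least $x-x/n-hx$. Here $hx=Rx^\Theta$, and $x/n\leq8W/n\leq8R$ by Lemma~\ref{lem:ram}. Since $\log(2/h)\ll\log(2+WR^{-\kappa})$, we obtain \eqref{eq:upper}.

Finally, put $\xi=WR^{-\kappa}$. As $1+\kappa\Theta=\kappa$, the error term in \eqref{eq:upper} is
\[
O\big(R^\kappa(1+\xi^\Theta\log^2(2+\xi))\big),
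\]
which is at most $\epsilon W+O_\epsilon(R^\kappa)$. The two bounds for $W$ in Lemma~\ref{lem:ram} now give \eqref{eq:clean} and the Galois case. \qed

\subsection{Proof of Theorem~\ref{thm:count}}
A completely split $\kp\in\mathscr P(F)$ lies below $n$ primes of $\mathscr P(K)$, each of norm $\N\kp$. Such primes therefore contribute at most $\frac1n\vartheta_K(x,h)$ to $\vartheta_F(x,h)$. Since $0\leq w_h\leq1$ and $w_h$ vanishes on $[1,\infty)$, the sum in question is at least
\[
\vartheta_F(x,h)-\frac1n\vartheta_K(x,h)=\Big(1-\frac1n\Big)\Big(1-\frac h2\Big)x+O\Big(x^\Theta\Big(\sL_F+\frac{\sL_K}n\Big)\log^2(2/h)\Big)
\]
by Lemma~\ref{lem:PIT}. Lemma~\ref{lem:ram} completes the proof. \qed

\section{Extensions in which every small prime ramifies}\label{sec:lower}

A ramified prime $\kp$ adds at least $\log\N\kp$ to $\log D_K$, and we can afford essentially no more. We shall build a field $M/F$ of large degree and small root discriminant in which almost every $\kp\in\mathscr P(F)$ has a factor of relative degree one. The field $K$ will be a quadratic extension of $M$, ramified at one factor of each small $\kp$.

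The primes with no factor of degree one must be rare, and must also have a factor of small degree. Frobenius groups whose kernel has exponent $2$ provide both properties. That Frobenius groups have few derangements is classical (see \cite{CC}). The use of abelian extensions of large rank to keep the root discriminant small goes back to Scholz \cite{Sc}.

Fix $F$, let $k\geq2$, and put $r=2^k-1$. By Linnik's theorem there is a prime $\ell\equiv1\pmod{2rD_F}$ with $\log\ell\ll_Fk$. Let $Z$ be the subfield of degree $r$ of $\Q(\zeta_\ell)$. It is cyclic, totally ramified at $\ell$, and has $\rd(Z)\leq\ell$. Since $\ell\nmid D_F$, we have $[ZF:F]=r$. As $r$ is odd, $[ZM:M]=r$ whenever $[M:F]$ is a power of $2$.

\subsection{One step of the tower}

\begin{lem}\label{lem:step}
Let $[M:F]$ be a power of $2$, let $s$ be the number of archimedean places of $M$, and let $1\leq u\leq s$. There is an extension $M'/M$ of degree $2^{ku}$ such that $\rd(ZM')\leq4\rd(ZM)$, and such that the following hold for every prime $\kP\nmid2\ell$ of $M$.
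\begin{enumerate}
\item[(a)] Some prime of $M'$ above $\kP$ has relative degree at most $2$.
\item[(b)] If $\kP$ is not completely split in $ZM$, some prime of $M'$ above $\kP$ has relative degree $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma$ generate $C=\Gal(ZM/M)$, and let $U$ be the unit group of $ZM$. Since $r$ is odd, $C$ permutes the archimedean places of $ZM$ freely, in $s$ orbits. By Dirichlet's unit theorem, $\sigma$ has characteristic polynomial $(X^r-1)^s/(X-1)$ on $U$ modulo torsion.

Let $g\in\mathbb F_2[X]$ be the minimal polynomial of a generator of $\mathbb F_{2^k}^\times$. It has degree $k$, and its roots have order exactly $r$. The characteristic polynomial of $\sigma$ on $U/U^2$ is divisible by $g^s$. By Maschke's theorem, $U/U^2$ is a semisimple $\mathbb F_2[C]$-module, so it has a submodule
\[
A\cong(\mathbb F_2[X]/(g))^u,
\]
with $\sigma$ acting as $X$. For every $\tau\neq1$ in $C$, the map $\tau-1$ is invertible on $A$.

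A unit which is a square in $ZM$ is the square of a unit. So $\Omega=ZM(\sqrt A)$ has degree $2^{ku}$ over $ZM$. It is Galois over $M$ because $A$ is stable under $C$. By Kummer theory, $V=\Gal(\Omega/ZM)$ is the dual of the $C$-module $A$. Hence $\tau-1$ is also invertible on $V$ for $\tau\neq1$.

If $\tilde\sigma\in G=\Gal(\Omega/M)$ lifts $\sigma$, then $\tilde\sigma^r$ lies in $V$ and commutes with $\tilde\sigma$, so it is trivial. We may therefore identify $C$ with $\langle\tilde\sigma\rangle$, and $G=V\rtimes C$. Put $M'=\Omega^C$. Then $[M':M]=2^{ku}$ and $ZM'=\Omega$.

Each quadratic subextension of $\Omega/ZM$ is generated by the square root of a unit, so its discriminant divides $4$. By the conductor-discriminant formula, $\mathfrak d_{\Omega/ZM}$ divides $4^{|V|}$. Thus $\rd(\Omega)\leq4\rd(ZM)$.

A prime $\kP\nmid2\ell$ is unramified in $\Omega$. Write a Frobenius element of $\kP$ as $v\tau$, with $v\in V$ and $\tau\in C$. The relative degrees of the primes of $M'$ above $\kP$ are the lengths of the cycles of $v\tau$ on $G/C$. Identifying $G/C$ with $V$, this permutation is $z\mapsto v+\tau z$. If $\tau\neq1$, it has the fixed point $(1-\tau)^{-1}v$. If $\tau=1$, it has order at most $2$. Since $\tau=1$ exactly when $\kP$ splits completely in $ZM$, both (a) and (b) follow.
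\end{proof}

\subsection{Iteration}

\begin{lem}\label{lem:tower}
Let $m>1$ be a power of $2^k$, and put $j=\log^*m$. There is an extension $M/F$ of degree $m$ with $\log D_M\ll_F(j+k)m$ and the following property. Each $\kp\in\mathscr P(F)$ of norm $p\nmid2\ell$ lies below a prime of $M$ whose norm is
\begin{itemize}
\item equal to $p$, if $p$ is not completely split in $Z$;
\item at most $p^{2^j}$, otherwise.
\end{itemize}
\end{lem}

\begin{proof}
Starting from $M_0=F$, apply Lemma~\ref{lem:step} repeatedly to obtain fields $M_1,M_2,\ldots$. At each step take $u=s$, unless this would make the degree over $F$ exceed $m$. In that case take the smaller value of $u$ which makes it exactly $m$. Stop when the degree is $m$, and call the last field $M$.

For $M_i$ we have $s\geq[M_i:F]/2$. As $k\geq2$, a step with $u=s$ gives $[M_{i+1}:F]\geq2^{[M_i:F]}$. So there are at most $j$ steps, and
\[
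\rd(M)\leq\rd(ZM)\leq4^j\rd(ZF)\leq4^j\ell\,\rd(F).
\]
This gives the bound for $D_M$.

Suppose that $p$ is not completely split in $Z$. A prime of $M_i$ of norm $p$ has the same Frobenius element in $\Gal(ZM_i/M_i)\cong\Gal(Z/\Q)$ as $p$ does. By (b), it lies below a prime of $M_{i+1}$ of norm $p$, and the first claim follows by induction. The second follows in the same way from (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $M$ be given by Lemma~\ref{lem:tower}. For each $\kp\in\mathscr P(F)$ with $\N\kp\leq y$, choose a prime of $M$ above $\kp$ of least norm. Let $\kA$ be the product of the chosen primes, a squarefree ideal. Then
\[
\log\N\kA\leq\sum_{\substack{\kp\in\mathscr P(F)\\ \N\kp\leq y}}\log\N\kp+2^j[F:\Q]\sum_{\substack{p\leq y\\ p\text{ completely split in }Z}}\log p+[M:\Q]\log(2\ell),
\]
where the last term accounts for the primes above $2\ell$.

With $h=1/y$, the first sum is at most $\vartheta_F(y/(1-h),h)$. By Lemma~\ref{lem:PIT}, this is $y+O_F(y^\Theta\log^2y)$. The second sum is at most $\frac2r\vartheta_Z(2y,1)$, which is $O(y/r+y^\Theta\log\ell)$ by the same lemma. Since $2^j\ll\log m$ and $\log\ell\ll_Fk\ll\log m$, we obtain
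\begin{equation}\label{eq:A}
\log\N\kA\leq y+O_F\big(2^{j-k}y+y^\Theta\log^2(my)+km\big).
\end{equation}

Apply Lemma~\ref{lem:class} in $M$. It gives a prime $\kQ\nmid\kA$, a fractional ideal $\mathfrak C$ and an element $\alpha\in M^\times$ with
\[
(\alpha)=\kA\kQ\mathfrak C^2,\qquad\log\N\kQ\ll_F(j+k)m+\log y.
\]
Put $K=M(\sqrt\alpha)$. The valuation of $\alpha$ is odd at each prime dividing $\kA\kQ$. So $[K:M]=2$ and all these primes ramify in $K$. In particular, every $\kp\in\mathscr P(F)$ of norm at most $y$ ramifies in $K$.

Locally at any prime, $\alpha$ is a square times a unit or a uniformizer. Hence $\mathfrak d_{K/M}$ divides $4\kA\kQ$, and
\[
\log D_K\leq2\log D_M+[M:\Q]\log4+\log\N\kA+\log\N\kQ.
\]
Inserting \eqref{eq:A} and the bounds for $D_M$ and $\N\kQ$ proves the theorem. \qed

\section{Proof of Corollary~\ref{cor:sharp}}\label{sec:cor}

\subsection{Upper bounds}
An extension counted by $\sS_F(L,n)$ has $W\leq L$ and $1\ll R\leq L/n$. The upper bound in (iii) is thus \eqref{eq:clean}. So is the one in (i), because $(L/n)^\kappa=L\,(L^\Theta/n)^\kappa$. In the range of (ii) we have $R^\kappa\leq L^{1-\epsilon}$ and $RW^\Theta\leq L^{1-\epsilon}$, and \eqref{eq:upper} gives the upper bound there.

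\subsection{Lower bounds from ramification}
Put $J=\log^*L$ and $k=J+\lceil\log_2J\rceil$. Let $m>1$ be the least power of $2^k$ with $2m\geq n$. For large $L$,
\[
m\leq2^kn\leq2J(2/3)^JL\leq L,
\]
so $j=\log^*m\leq J$. For $2\leq y\leq L$, the error term in Theorem~\ref{thm:lower} is therefore
\[
\ll_F\frac LJ+L^\Theta\log^2L+J^2(2/3)^JL\ll\frac LJ.
\]
Take $y=L-C L/J$, with $C$ large in terms of $F$. The resulting extension has $[K:F]\geq n$, $\log D_K\leq L$ and $\sP(K/F)>y$. Hence
\begin{equation}\label{eq:low}
\sS_F(L,n)\geq L-O_F(L/\log^*L)
\end{equation}
throughout the range of the corollary. This completes (i).

For (ii), take instead $m=2^k$ with $n\leq2m<2n$. The range is empty unless $\Theta\leq1-2\epsilon$. So for $y\leq L$ the error term in Theorem~\ref{thm:lower} is
\[
\ll_FL^{1-\Theta}\log L+L^\Theta\log^2L+n\log L\ll L^{1-\epsilon}\log^2L,
\]
and we conclude as before.

\subsection{The lower bound from the base field}
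Let $X=(L/n)^2/(\log L)^4$. By \eqref{eq:low} with $F=\Q$, it suffices for (iii) to treat the case $X\geq L$. We use a Hilbert class field, as in \cite{Fi}.

Let $c>0$ be a small absolute constant, and choose a prime $d\equiv3\pmod4$ with $cX\leq d\leq2cX$. Let $F$ be the Hilbert class field of $\Q(\sqrt{-d})$. Then $\rd(F)=\sqrt d$ and $[F:\Q]\ll\sqrt d\log d$. A prime of $F$ of prime norm $p$ lies above a principal prime of $\Q(\sqrt{-d})$ of norm $p$. Thus $4p=a^2+db^2$ with $b\neq0$, and so $p\geq d/4$.

By Linnik's theorem there is a prime $q\equiv1\pmod{nd}$ with $\log q\ll\log L$. Let $K$ be the compositum of $F$ with the subfield of degree $n$ of $\Q(\zeta_q)$. As $q$ is unramified in $F$, the extension $K/F$ is cyclic of degree $n$. Moreover,
\[
\log D_K\leq n[F:\Q]\log(q\sqrt d)\ll n\sqrt d\,(\log L)^2\ll\sqrt c\,L.
\]
For small enough $c$ we have $\log D_K\leq L$, while $\sP(K/F)\geq\sP_*(K/F)\geq d/4\gg X$. This proves (iii). \qed

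\end{document}
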